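\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bC{\mathbf{C}}\def\bD{\mathbf{D}}
\def\bF{\mathbf{F}}\def\bG{\mathbf{G}}\def\bH{\mathbf{H}}\def\bI{\mathbf{I}}
\def\bK{\mathbf{K}}\def\bM{\mathbf{M}}\def\bN{\mathbf{N}}\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}\def\bS{\mathbf{S}}\def\bT{\mathbf{T}}
\def\bc{\mathbf{c}}\def\bu{\mathbf{u}}\def\bzero{\mathbf{0}}
\def\bLam{\mathbf{\Lambda}}\def\bPsi{\mathbf{\Psi}}
\def\Hb{\bar{\mathbf{H}}}\def\Gb{\bar{\mathbf{G}}}\def\CN{\mathcal{CN}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A Short Proof of the Optimality of Linear Precoding for Confidential MIMO Broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user multiple-input multiple-output (MIMO) Gaussian broadcast channel with confidential messages under a matrix power constraint. Fakoorian and Swindlehurst showed that linear precoding attains the secrecy capacity region when two groups of generalized eigenvectors are orthogonal. Their proof builds on the double-binning inner bound and on the known capacity region. We give a short proof that uses neither. Orthogonality places the two signals in orthogonal subspaces at both receivers, so two ordinary wiretap codes suffice. The matching converse takes one scalar entropy bound per eigenvalue. The only coding theorem assumed is the direct part of the single-user wiretap theorem, and singular constraints need no separate treatment. We also give short derivations of the block-diagonal form of the condition and of the rate loss when it fails, and we determine to what extent the condition is necessary.
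\end{abstract}

\section{Introduction}

Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} determined how fast a message can be sent to one receiver while it is hidden from another. In the two-user broadcast channel (BC) with confidential messages, each receiver plays both roles. An inner bound based on double binning was given in \cite{LMSY}. For the MIMO Gaussian BC under a matrix power constraint, \cite{LLPS} proved that the secrecy capacity region is a rectangle whose corner is reached by secret dirty-paper coding (S-DPC). Fakoorian and Swindlehurst \cite[Theorem 1]{FS} then found an orthogonality condition under which a sum of two independent Gaussian signals reaches the same corner.

The proof in \cite{FS} is the only one of this theorem that we know. It reduces the problem to a nonsingular constraint, evaluates the bound of \cite{LMSY} by block determinant calculations, and compares the outcome with the region of \cite{LLPS}. That region rests in turn on the MIMO wiretap converse of \cite{LS}, which uses Karush--Kuhn--Tucker (KKT) conditions and a limiting argument, and on the closed form of \cite{Bustin}, which uses the vector I-MMSE relation. The simplest derivation of the region known to us is that of Khina, Kochman and Khisti \cite{KKK}. It still starts from the capacity formula of \cite{LS}, and it then differentiates generalized singular values and applies dirty-paper coding.

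In this paper, we prove both directions of the theorem without any of these results. The proof consists of two observations.
\begin{itemize}
\item Under the orthogonality condition, the two signals do not interfere at either receiver. Each rate is therefore a single-user wiretap rate, which is computed in one line.
\item Receiver~1 is no stronger than receiver~2 supplied with one scalar observation for each generalized eigenvalue $\lambda_i>1$. That observation has unit noise, and receiver~2 can predict it with mean-square error at most $\lambda_i$. It thus contributes at most $\log\lambda_i$ to the secrecy rate.
\end{itemize}
No optimization problem is solved, and the converse involves no determinants.

Several of the ideas have earlier sources. The block-diagonal structure appears in \cite[Theorem 2]{FS}, and \cite[Sec.~IV]{FS} notes a splitting into parallel channels for a special family of constraints, although neither is used there to prove the main theorem. Secure coding over parallel channels is studied in \cite{LPS}. Strengthening a receiver until the channel becomes degraded is the enhancement method of \cite{WSS,LS}, and building the enhancement from generalized eigenvectors is due to \cite{Bustin}. Bounding a conditional entropy by a linear prediction error is standard, and is applied to the wiretap channel in \cite{KW}. Our contribution is to base achievability on the splitting, and to write the enhancement as scalar observations with an explicit predictor.

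Section~\ref{sec:model} sets up the model and states the coding theorem that we assume. Section~\ref{sec:main} contains the complete proof of the main theorem, followed by three complements whose proofs are in the appendices. Section~\ref{sec:conc} gives our conclusions.

\textbf{Notation:} Bold letters are deterministic matrices and vectors. We write $(\cdot)^H$ for the conjugate transpose, $|\bA|$ for the determinant, and $\preceq$ for the semidefinite order. For $\bM$ of full column rank, $\bP_{\bM}=\bM(\bM^H\bM)^{-1}\bM^H$ and $\bP^\perp_{\bM}=\bI-\bP_{\bM}$. Empty blocks are allowed and have determinant one. Differential entropy is $h(\cdot)$, logarithms are natural, and $X^n=(X[1],\dots,X[n])$.

\section{Broadcast Channel and Wiretap Coding}\label{sec:model}

A transmitter with $n_t$ antennas is heard by two receivers through
\begin{equation}\label{eq:chan}
Y_1=\bH X+Z_1,\qquad Y_2=\bG X+Z_2,
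\end{equation}
where $\bH\in\mathbb{C}^{m_1\times n_t}$ and $\bG\in\mathbb{C}^{m_2\times n_t}$ are arbitrary. The noises are $\CN(\bzero,\bI)$, independent of each other, of the input, and over time. A possibly randomized encoder maps independent uniform messages $W_1,W_2$ of rates $R_1,R_2$ to $X^n$, subject to the matrix power constraint
\begin{equation}\label{eq:power}
\frac1n\sum_{\tau=1}^n\mathbb{E}\{X[\tau]X[\tau]^H\}\preceq\bS
\end{equation}
for a given $\bS\succeq\bzero$. A rate pair is achievable if, as $n\to\infty$, receiver~$k$ can decode $W_k$ with vanishing error probability while $I(W_1;Y_2^n)$ and $I(W_2;Y_1^n)$ are $o(n)$. The closure of the set of achievable pairs is the secrecy capacity region $\mathcal{C}_s(\bH,\bG,\bS)$.

We assume the direct part of the wiretap coding theorem \cite{Wyner,CK} for a Gaussian input. See \cite[Sec.~II]{LLPS} for its form under a matrix constraint.

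\begin{fact}\label{fact}
Let a single legitimate receiver observe $Y=\bH'U+Z$ and an eavesdropper observe $Y'=\bG'U+Z'$, with $\CN(\bzero,\bI)$ noises, and let the input obey \eqref{eq:power} with $\bS=\bI$. A randomly binned Gaussian codebook achieves every secrecy rate below
\begin{equation}\label{eq:wt}
I(U;Y)-I(U;Y')=\log\frac{|\bI+\bH'^H\bH'|}{|\bI+\bG'^H\bG'|},\qquad U\sim\CN(\bzero,\bI).
\end{equation}
\end{fact}

Such a code may be taken to have zero mean. Indeed, subtracting its mean sequence affects neither reliability nor leakage, and preserves the constraint.

Put $\Hb=\bH\bS^{1/2}$ and $\Gb=\bG\bS^{1/2}$, and define
\[
\bA=\bI+\Hb^H\Hb,\qquad \bB=\bI+\Gb^H\Gb .
\]
Both matrices are positive definite, so there is an invertible matrix $\bC=[\bc_1\cdots\bc_{n_t}]$ of generalized eigenvectors with \cite{Horn}
\begin{equation}\label{eq:gevd}
\bC^H\bA\bC=\bLam=\mathrm{diag}(\lambda_1,\dots,\lambda_{n_t})\succ\bzero,\qquad \bC^H\bB\bC=\bI .
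\end{equation}
Order the columns so that $\lambda_i>1$ exactly when $i\le b$. Split $\bC=[\bC_1\;\bC_2]$ and $\bLam=\mathrm{diag}(\bLam_1,\bLam_2)$ after index $b$, and set
\begin{equation}\label{eq:corner}
R_1^*=\log|\bLam_1|,\qquad R_2^*=-\log|\bLam_2|,\qquad \bK_t^*=\bS^{1/2}\bP_{\bC_1}\bS^{1/2}.
\end{equation}
These are the S-DPC corner point and covariance of \cite{LLPS,Bustin}, but here \eqref{eq:corner} serves only as a definition.

\emph{Linear precoding} means sending $X=V_1+V_2$, where the independent zero-mean Gaussian signals $V_1$ and $V_2$ carry $W_1$ and $W_2$. For such an input, the inner bound of \cite{LMSY} reads
\begin{equation}\label{eq:inner}
R_1=I(V_1;Y_1)-I(V_1;Y_2|V_2),\qquad R_2=I(V_2;Y_2)-I(V_2;Y_1|V_1).
\end{equation}
Our proof of the main theorem does not assume that \eqref{eq:inner} is achievable.

\section{Optimality of Linear Precoding}\label{sec:main}

We take up four questions in turn.
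\begin{enumerate}[(a)]
\item Why is linear precoding optimal when $\bC_1^H\bC_2=\bzero$?
\item Which constraints $\bS$ have this property?
\item How much rate is lost without it?
\item Is the property necessary?
\end{enumerate}
Question (a) concerns the main theorem of \cite{FS}.

\begin{thm}[{\cite[Theorem 1]{FS}}]\label{thm:main}
Let $\bS\succeq\bzero$ be such that $\bC_1^H\bC_2=\bzero$. Then
\[
\mathcal{C}_s(\bH,\bG,\bS)=[0,R_1^*]\times[0,R_2^*],
\]
and this region is achieved by $X=V_1+V_2$ with independent $V_1\sim\CN(\bzero,\bK_t^*)$ and $V_2\sim\CN(\bzero,\bS-\bK_t^*)$. For this input, the pair \eqref{eq:inner} equals $(R_1^*,R_2^*)$.
\end{thm}

\begin{proof}
\emph{Achievability.} Let $\bQ_k=\bC_k(\bC_k^H\bC_k)^{-1/2}$. By hypothesis, $[\bQ_1\;\bQ_2]$ is unitary. Hence the signals $V_k=\bS^{1/2}\bQ_kU_k$, with independent $U_k\sim\CN(\bzero,\bI)$, have the stated covariances. Subtracting $\bC_1^H\bC_2=\bzero$ from the off-diagonal blocks of \eqref{eq:gevd} gives
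\begin{equation}\label{eq:split}
(\Hb\bC_1)^H(\Hb\bC_2)=\bzero,\qquad (\Gb\bC_1)^H(\Gb\bC_2)=\bzero .
\end{equation}
Thus $U_1$ and $U_2$ arrive in orthogonal subspaces at each receiver. Let $Y_{jk}$ be the projection of $Y_j$ on the subspace occupied by $U_k$; the rest of $Y_j$ is pure noise. White Gaussian noise has independent components in orthogonal subspaces, so
\[
U_1\to(Y_{11},Y_{21})\qquad\text{and}\qquad U_2\to(Y_{22},Y_{12})
\]
are two separate wiretap channels with independent noises. Their rates \eqref{eq:wt} coincide with \eqref{eq:inner}. Since $\bQ_k^H\bQ_k=\bI$, these rates are
\[
\log\frac{|\bQ_1^H\bA\bQ_1|}{|\bQ_1^H\bB\bQ_1|}=\log\frac{|\bC_1^H\bA\bC_1|}{|\bC_1^H\bB\bC_1|}=R_1^*
\qquad\text{and, likewise,}\qquad
\log\frac{|\bC_2^H\bB\bC_2|}{|\bC_2^H\bA\bC_2|}=R_2^* .
\]
Use a zero-mean code from Fact~\ref{fact} on each channel, independently. The two time-averaged covariances add up to at most $\bS^{1/2}(\bQ_1\bQ_1^H+\bQ_2\bQ_2^H)\bS^{1/2}=\bS$, so \eqref{eq:power} holds.

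\emph{Converse.} Consider any code. By \eqref{eq:power}, its input lies in the range of $\bS$ almost surely. Applying the pseudoinverse of $\bS^{1/2}$, we can write $X=\bS^{1/2}U$ with
\[
\bK:=\frac1n\sum_{\tau=1}^n\mathbb{E}\{U[\tau]U[\tau]^H\}\preceq\bI .
\]
At each time, introduce the scalar observations $O=(O_1,\dots,O_b)$ given by
\[
O_i=\sqrt{\lambda_i-1}\;\bc_i^H\bB U+\xi_i ,
\]
where the $\xi_i$ are new independent $\CN(0,1)$ noises. Let $\bF$ be the channel matrix from $U$ to the stacked vector $(Y_2,O)$.

We first show that $(Y_2,O)$ can simulate $Y_1$. By \eqref{eq:gevd}, $\bC^{-1}=\bC^H\bB$, and so $\bA-\bB=\bB\bC(\bLam-\bI)\bC^H\bB$. Hence, for every $\bu$,
\[
\|\Hb\bu\|^2=\|\Gb\bu\|^2+\sum_{i=1}^{n_t}(\lambda_i-1)\,|\bc_i^H\bB\bu|^2\le\|\bF\bu\|^2 ,
\]
because the terms with $i>b$ are nonpositive. The map $\bF\bu\mapsto\Hb\bu$, extended by zero on the orthogonal complement of the range of $\bF$, is therefore a well-defined contraction $\bD$. Applying $\bD$ to $(Y_2,O)$ and adding independent $\CN(\bzero,\bI-\bD\bD^H)$ noise reproduces the channel from $U$ to $Y_1$. By data processing,
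\begin{equation}\label{eq:dp}
I(W_1;Y_1^n)\le I(W_1;Y_2^n,O^n).
\end{equation}

Next we predict $O_i$ from $Y_2=\Gb U+Z_2$. Since $\bB=\bI+\Gb^H\Gb$,
\[
E_i:=O_i-\sqrt{\lambda_i-1}\,(\Gb\bc_i)^HY_2=\sqrt{\lambda_i-1}\,\big(\bc_i^HU-(\Gb\bc_i)^HZ_2\big)+\xi_i .
\]
Here $U$, $Z_2$ and $\xi_i$ are independent, and $\|\bc_i\|^2+\|\Gb\bc_i\|^2=\bc_i^H\bB\bc_i=1$. The time-averaged power of $E_i$ is thus
\begin{equation}\label{eq:p}
p_i=1+(\lambda_i-1)\big(\bc_i^H\bK\bc_i+\|\Gb\bc_i\|^2\big)\le\lambda_i .
\end{equation}

Combining the two steps,
\begin{align}
I(W_1;Y_1^n)-I(W_1;Y_2^n)&\le h(O^n|Y_2^n)-h(O^n|Y_2^n,W_1)\nonumber\\
&\le\sum_{i=1}^b\big[h(E_i^n)-h(\xi_i^n)\big]\le n\sum_{i=1}^b\log p_i\le nR_1^* .\label{eq:conv}
\end{align}
The first inequality is \eqref{eq:dp}. The second holds because conditioning reduces entropy: $h(O^n|Y_2^n)=h(E^n|Y_2^n)\le\sum_i h(E_i^n)$, and $h(O^n|Y_2^n,W_1)\ge h(O^n|Y_2^n,W_1,U^n)=h(\xi^n)$. The third is the maximum-entropy bound $h(E_i^n)\le n\log(\pi e\,p_i)$.

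By Fano's inequality and secrecy, the left side of \eqref{eq:conv} is at least $nR_1-o(n)$. Hence $R_1\le R_1^*$. Exchanging the receivers replaces $(\lambda_i,\bc_i)$ by $(1/\lambda_i,\bc_i/\sqrt{\lambda_i})$, and gives $R_2\le-\sum_{\lambda_i<1}\log\lambda_i=R_2^*$.
\end{proof}

\begin{rem}
The converse did not use $\bC_1^H\bC_2=\bzero$. It therefore also proves the converse parts of the capacity formulas in \cite{LLPS,Bustin} for every $\bH$, $\bG$ and $\bS\succeq\bzero$.
\end{rem}

The proof of the main theorem is now complete, and the remaining results are complements. The next theorem answers (b). It is \cite[Theorem 2]{FS} with one adjustment, which Remark~\ref{rem:ties} explains.

\begin{thm}\label{thm:block}
For $\bS\succeq\bzero$, we have $\bC_1^H\bC_2=\bzero$ if and only if $\bS=\bT\bT^H$ for a square matrix $\bT$ such that
\[
\bT^H\bH^H\bH\bT=\mathrm{diag}(\bK_{\bH1},\bK_{\bH2}),\qquad
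\bT^H\bG^H\bG\bT=\mathrm{diag}(\bK_{\bG1},\bK_{\bG2}),
\]
with $\bK_{\bH1}\succ\bK_{\bG1}$ and $\bK_{\bH2}\preceq\bK_{\bG2}$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:block}.
\end{proof}

\begin{rem}\label{rem:ties}
In \cite{FS}, the first inequality is weak and the first block has size $m$, the number of positive eigenvalues of $\bH^H\bH-\bG^H\bG$. For $\bS\succ\bzero$, the two versions agree by Sylvester's law of inertia. For singular $\bS$, the weak version need not imply $\bC_1^H\bC_2=\bzero$, as an example in Appendix~\ref{app:block} shows.

The weak version does still imply that linear precoding is optimal, for any block size. Write $\bT=[\bT_1\;\bT_2]$ and take $V_k=\bT_kU_k$. The channel splits as before. The two blocks have generalized eigenvalues at least one and at most one, respectively, so their rates are $R_1^*$ and $R_2^*$.
\end{rem}

For (c), we recover the loss formula of \cite[Theorem 3]{FS}, with a shorter expression for the matrix $\bN$ used there.

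\begin{thm}\label{thm:loss}
For any $\bS\succeq\bzero$, let $V_1$ and $V_2$ have covariances $\bS^{1/2}\bP^\perp_{\bC_2}\bS^{1/2}$ and $\bS^{1/2}\bP_{\bC_2}\bS^{1/2}$, and put $\bN=-(\bC_2^H\bC_2)^{-1}\bC_2^H\bC_1$. Then the rates \eqref{eq:inner} are
\[
R_k=R_k^*-\log|\bI+\bN^H\bN|,\qquad k=1,2.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:loss}.
\end{proof}

Finally, the case of equality in \eqref{eq:p} answers (d).

\begin{cor}\label{cor:nec}
There is a linear precoder with $\mathbb{E}\{XX^H\}\preceq\bS$ whose rates \eqref{eq:inner} equal $(R_1^*,R_2^*)$ if and only if $\bc_i^H\bc_j=0$ whenever $\lambda_i>1>\lambda_j$. If no $\lambda_i$ equals one, this is exactly the condition $\bC_1^H\bC_2=\bzero$.
\end{cor}
\begin{proof}
See Appendix~\ref{app:nec}.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have derived the Fakoorian--Swindlehurst theorem from single-user wiretap coding and elementary entropy inequalities. Both directions are read off the decomposition \eqref{eq:gevd}. Its off-diagonal blocks show that, under the orthogonality condition, there is no interference for dirty-paper coding to cancel. Its diagonal entries bound the errors with which one receiver predicts the extra observations of the other. Equality in these bounds also identifies exactly when the linear precoding rates \eqref{eq:inner} reach the corner of the capacity region.

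\appendices

\section{Proof of Theorem \ref{thm:block}}\label{app:block}

Suppose that $\bC_1^H\bC_2=\bzero$, and take $\bT=\bS^{1/2}[\bQ_1\;\bQ_2]$. The off-diagonal blocks vanish by \eqref{eq:split}. The matrix $\bK_{\bH k}-\bK_{\bG k}=\bQ_k^H(\bA-\bB)\bQ_k$ is congruent to $\bLam_k-\bI$, which gives both inequalities.

Conversely, given $\bT$, the polar decomposition yields $\bT=\bS^{1/2}\bPsi$ with $\bPsi=[\bPsi_1\;\bPsi_2]$ unitary. Then $\bPsi^H\bB^{-1}\bA\bPsi$ is block diagonal, with blocks $(\bI+\bK_{\bG k})^{-1}(\bI+\bK_{\bH k})$. The eigenvalues of the first block exceed one, and those of the second are at most one. Since $\bB^{-1}\bA\bC=\bC\bLam$, the matrices $\bC_k$ and $\bPsi_k$ have the same column space. Hence $\bC_1^H\bC_2=\bzero$. \qed

For the example in Remark~\ref{rem:ties}, let $\bH=\mathrm{diag}(\sqrt2,\sqrt2,0)$ and $\bG=\bI$, so that $m=2$. Let $\bT$ have columns $(1,1,1)^T$, $(0,1,1)^T$ and $\bzero$. Then
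\[
\bK_{\bH1}=\begin{bmatrix}4&2\\2&2\end{bmatrix}\succeq\begin{bmatrix}3&2\\2&2\end{bmatrix}=\bK_{\bG1},\qquad \bK_{\bH2}=\bK_{\bG2}=0 .
\]
However, $\bPsi(3,-2,0)^T$ and $\bPsi(0,1,0)^T$ are generalized eigenvectors with eigenvalues $11/8$ and $1$, and they are not orthogonal.

\section{Proof of Theorem \ref{thm:loss}}\label{app:loss}

For any $\bM$ of full column rank, Sylvester's determinant identity gives
\[
|\bI+\Hb\bP_{\bM}\Hb^H|=\frac{|\bM^H\bA\bM|}{|\bM^H\bM|},\qquad
|\bI+\Gb\bP_{\bM}\Gb^H|=\frac{|\bM^H\bB\bM|}{|\bM^H\bM|}.
\]
Now let $\bM=\bP^\perp_{\bC_2}\bC_1=\bC_1+\bC_2\bN$. Then $\bP_{\bM}=\bP^\perp_{\bC_2}$, and $\bM^H\bB\bM=\bI+\bN^H\bN$ by \eqref{eq:gevd}. The matrix $[\bM\;\bC_2]$ has orthogonal blocks and the same determinant as $\bC$, so $|\bM^H\bM|\,|\bC_2^H\bC_2|=|\bC^H\bC|=1/|\bB|$. Therefore
\begin{align*}
L:=I(V_2;Y_1|V_1)+I(V_1;Y_2|V_2)&=\log\frac{|\bC_2^H\bA\bC_2|\,|\bM^H\bB\bM|}{|\bC_2^H\bC_2|\,|\bM^H\bM|}\\
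&=\log\big(|\bLam_2|\,|\bI+\bN^H\bN|\,|\bB|\big).
\end{align*}
By the chain rule, the rates \eqref{eq:inner} are $R_1=\log|\bA|-L$ and $R_2=\log|\bB|-L$. The claim follows from $|\bA|=|\bB|\,|\bLam_1|\,|\bLam_2|$. \qed

Multiplying $\bP^\perp_{\bC_2}\bC_1=\bC_1+\bC_2\bN$ on the left by $\bC_2^H\bP^\perp_{\bC_1}$ shows that
\[
\bN=(\bC_2^H\bP^\perp_{\bC_1}\bC_2)^{-1}\bC_2^H\bP^\perp_{\bC_1}\bP^\perp_{\bC_2}\bC_1 ,
\]
which is the definition used in \cite{FS}.

\section{Proof of Corollary \ref{cor:nec}}\label{app:nec}

If the condition holds, delete from $\bC_2$ the columns with $\lambda_j=1$ and repeat the achievability argument of Theorem~\ref{thm:main}. The value of $|\bLam_2|$ is unchanged, and $\bQ_1\bQ_1^H+\bQ_2\bQ_2^H\preceq\bI$.

Conversely, suppose that \eqref{eq:inner} equals $(R_1^*,R_2^*)$. Using the pseudoinverse as before, write $V_k=\bS^{1/2}U_k$, where the covariances $\bK_k$ of the $U_k$ satisfy $\bK_1+\bK_2\preceq\bI$. Independence gives $I(V_1;Y_1)\le I(V_1;Y_1|V_2)$, so
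\[
R_1^*\le I(U_1;\Hb U_1+Z_1)-I(U_1;\Gb U_1+Z_2).
\]
The derivation of \eqref{eq:conv} applies to the right side with $n=1$, $W_1=U=U_1$ and $\bK=\bK_1$. It forces $p_i=\lambda_i$, that is, $\bc_i^H(\bI-\bK_1)\bc_i=0$, whenever $\lambda_i>1$. Since $\bzero\preceq\bK_2\preceq\bI-\bK_1$, we obtain $\bK_1\bc_i=\bc_i$ and $\bK_2\bc_i=\bzero$. By symmetry, $\bK_2\bc_j=\bc_j$ whenever $\lambda_j<1$. Hence $\bc_i^H\bc_j=\bc_i^H\bK_2\bc_j=0$. \qed

\end{document}
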